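\documentclass[letterpaper, 11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{palatino}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\interior}[1]{\mathrm{int}{\left(#1\right)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Core Membership in Linear Production Games with\\ Non-transferable Utilities: A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mart\'inez Mori and Toriello that testing membership in the core of a balanced non-transferable utility linear production (NTU LP) game is co-NP-complete.
The proof retains all of their restrictions: a single resource, unit costs, unit endowments, non-negative valuations, and the all-ones utility allocation.
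Given a graph, we build a game whose blocking coalitions are exactly the large independent sets of the graph padded with isolated vertices.
Independence follows from adding the utilities of two neighbors, so the way a coalition divides its budget never has to be analyzed.
The same argument shows that the problem remains hard when all valuations are within an arbitrarily small constant relative error of a common value.
\end{abstract}

\section{Introduction}
\label{sec: introduction}

In this paper, we revisit the complexity of the core of \emph{non-transferable utility linear production} (NTU LP) games.
\citet{martinez2025linear} proposed these games as a model of players who pool resources to produce public goods.
A plan is in the core if no group of players can use its own resources to make each of its members better off.
Their main complexity result is that recognizing such a plan is co-NP-complete, even in very simple games whose core is known to be non-empty.

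The obstacle to proving this is that the goods are divisible.
A reduction must extract a discrete object from a coalition that is free to spread its budget fractionally.
The original proof does so by tracking how much of the budget can move between goods before some member is lost.
We instead make certain pairs of players incompatible under \emph{every} division of the budget.
The discrete object is then the coalition itself.

\subsection{Motivating Example: Rival Neighbors}
\label{sec: motivating example}

Consider a city with twelve districts, each of which contributes one unit of budget to its bus system.
Districts $1$, $2$, and $3$ lie along a corridor, in this order, and each has a local line.
There is also a citywide line, labeled $0$.
Table~\ref{table: example} lists the utility that each district derives from a unit spent on each line.
The city proposes to spend all twelve units on line $0$, which gives every district utility $1$.

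\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccc@{}}
\hline
 & Line $0$ & Line $1$ & Line $2$ & Line $3$ \\ \hline
District $1$ & $1/12$ & $2/12$ & $0$ & $1/12$ \\
District $2$ & $1/12$ & $0$ & $2/12$ & $0$ \\
District $3$ & $1/12$ & $1/12$ & $0$ & $2/12$ \\
Each of the other nine & $1/12$ & $1/10$ & $1/10$ & $1/10$ \\ \hline
\end{tabular}
\caption{Valuations in the example.}
\label{table: example}
\end{table}

Who can object?
The first two rows add up to at most $2/12$ in every column, so no use of twelve units gives both districts $1$ and $2$ more than $1$.
The same is true of districts $2$ and $3$.
The corridor districts are too few to gain on their own, and the other nine districts gain only in a coalition with at least eleven members.
This leaves one candidate: everyone but district $2$.
It succeeds by splitting its eleven units evenly between lines $1$ and $3$, for utilities of $11/8$ and $11/10$.
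Thus, to object is to find two non-adjacent districts on the corridor.
Our reduction replaces the corridor with an arbitrary graph.

\subsection{Contributions}
\label{sec: contributions}

We make two contributions:
\begin{enumerate}
    \item
    We prove the co-NP-completeness theorem of \citet[Theorem~3.9]{martinez2025linear}, with all of its restrictions, by a direct reduction from the independent set problem (Theorem~\ref{theorem: co-np-complete}).
    The only outside facts we use are that this problem is NP-complete and that linear programs can be solved in polynomial time.
    \item
    We show that the hardness persists when the players are nearly unanimous and nearly indifferent among the goods (Corollary~\ref{corollary: unanimous}).
\end{enumerate}

Section~\ref{sec: related work} compares the argument with earlier ones and credits the ideas it borrows.
Section~\ref{sec: games} contains the definitions and proofs, and Section~\ref{sec: conclusion} concludes.

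\section{Related Work}
\label{sec: related work}

\citet{owen1975core} introduced linear production games with transferable utilities, and \citet{fang2001membership} showed that testing membership in their core is co-NP-complete.
Without transfers, \citet{scarf1967core} showed that balanced games have a non-empty core.
NTU LP games with one resource include the divisible participatory budgeting problem with linear utilities.
For that problem, a point in the core can be obtained by convex programming \citep{fain2016core,kroer2025computing}, so the difficulty lies in testing a given point.
\citet{pyne2026approximating} recently invoked this difficulty in their study of approximate cores.

The closest work is that of \citet{martinez2025linear}, who reduce from three-dimensional matching.
They duplicate hyperedges and perturb the valuations by a finely tuned amount.
One auxiliary lemma then determines how many players of each type a blocking coalition contains.
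A second one compares the rates at which these types gain and lose utility as budget is reallocated, and concludes that the coalition's hyperedges cover all nodes.
Our proof needs none of these steps.
We do keep two of their devices: a default good worth $1/|N|$ to each of the $|N|$ players, and valuations of at most $1/(q-1)$ to force a coalition to have at least $q$ members.
Lemma~\ref{lemma: balanced} is also theirs, and we include its proof for completeness.

\citet{brill2024approval} proved that testing core stability is co-NP-complete for approval-based committees, where the goods are indivisible.
\citet{munagala2022auditing} proved that the distance of a committee from the core is hard to approximate, even if deviations may be fractional.
Their reduction starts from the inapproximability of maximum coverage \citep{feige1998threshold}, and it too has a block of voters who join only sufficiently large deviations.

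Lastly, finding a blocking coalition resembles finding a large feasible subsystem of linear inequalities \citep{johnson1978densest,amaldi1995complexity}.
Encoding independent sets with one inequality per vertex is a familiar idea in that literature.
What we add is a way to realize it with non-negative valuations and a budget that grows with the coalition.

\section{Core Membership in NTU LP Games}
\label{sec: games}

We recall the model in Section~\ref{sec: mathematical framework} and prove our results in Section~\ref{sec: structural results}.

\subsection{Mathematical Framework}
\label{sec: mathematical framework}

We follow the notation of \citet{martinez2025linear}.
An NTU LP game has finite sets $N$ of players, $J$ of goods, and $K$ of resources.
Its data are a production matrix $A \in \Q^{K \times J}$ and, for each $i \in N$, an endowment $b^i \in \Q^K$ and a valuation $v^i \in \Q^J$.
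A \emph{coalition} is a non-empty set $S \subseteq N$.
With $b(S) \coloneqq \sum_{i \in S} b^i$, its design space and utility space are
\begin{align*}
    X(S) &\coloneqq \{x \in \R_{\geq 0}^J : Ax \leq b(S)\}, \\
    U(S) &\coloneqq \{u \in \R^N : \text{some } x \in X(S) \text{ satisfies } u_i \leq (v^i)^T x \text{ for all } i \in S\}.
\end{align*}

\begin{definition}
\label{def: core}
The core is $C(N) \coloneqq U(N) \setminus \bigcup_{\emptyset \neq S \subseteq N} \interior{U(S)}$.
\end{definition}

A coalition $S$ \emph{blocks} $u \in \R^N$ if some $x \in X(S)$ satisfies $(v^i)^T x > u_i$ for all $i \in S$.
This is equivalent to $u \in \interior{U(S)}$.
Indeed, strict inequalities survive small changes in $u$, and conversely an interior point stays in $U(S)$ when all of its coordinates are slightly raised.
Hence $u \in U(N)$ is in the core if and only if no coalition blocks it.

A collection $\mathcal{S}$ of coalitions is \emph{balanced} if it has weights $\lambda^S \geq 0$ with $\sum_{S \in \mathcal{S}: i \in S} \lambda^S = 1$ for every $i \in N$.
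The game is \emph{balanced} if $\bigcap_{S \in \mathcal{S}} U(S) \subseteq U(N)$ for every such collection.

\subsection{Structural Results}
\label{sec: structural results}

\subsubsection{Balancedness}
\label{sec: balancedness}

The theorem concerns balanced games, so we first record why our instances will qualify.

\begin{lemma}[\citealp{martinez2025linear}]
\label{lemma: balanced}
An NTU LP game with $v^i \in \Q_{\geq 0}^J$ for all $i \in N$ is balanced.
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ be balanced with weights $\lambda^S$, and let $u \in U(S)$ be witnessed by $x^S \in X(S)$ for each $S \in \mathcal{S}$.
Then $x = \sum_{S \in \mathcal{S}} \lambda^S x^S \geq 0$ satisfies $Ax \leq \sum_{S \in \mathcal{S}} \lambda^S b(S) = b(N)$.
For each $i \in N$, dropping the non-negative terms with $i \notin S$ gives $(v^i)^T x \geq \sum_{S \in \mathcal{S}: i \in S} \lambda^S u_i = u_i$.
Thus $u \in U(N)$.
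\end{proof}

\subsubsection{Complexity}
\label{sec: complexity}

In the independent set problem, we are given a simple graph $G = (V, E)$ on $n$ vertices and an integer $1 \leq k \leq n$, and we ask whether $G$ has $k$ pairwise non-adjacent vertices.
This is the clique problem in the complement of $G$, so it is NP-complete \citep{karp1972reducibility}.

\begin{theorem}
\label{theorem: co-np-complete}
Given a balanced NTU LP game $\left(A, \{b^i\}_{i \in N}, \{v^i\}_{i \in N}\right)$ and $u^* \in U(N)$, it is co-NP-complete to decide whether $u^* \in C(N)$.
This remains so when $|K| = 1$, every entry of $A$ is $1$, and each $i \in N$ has $b^i = 1$, $v^i \in \Q_{\geq 0}^J$, and $u_i^* = 1$.
\end{theorem}
\begin{proof}
A blocking coalition $S$ certifies that $u^* \notin C(N)$.
To verify it, we check that the linear program
\begin{equation*}
    \max\{\epsilon : \epsilon \leq 1, \ x \in X(S), \ u_i^* + \epsilon \leq (v^i)^T x \text{ for all } i \in S\}
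\end{equation*}
has a positive optimum, which takes polynomial time \citep{khachiyan1979polynomial}.
Hence the problem is in co-NP.

For hardness, let $(G, k)$ be an instance of the independent set problem.
The players are $N = V \cup Q$, where $Q$ is a set of $n^2$ additional \emph{quorum} players, and the goods are $J = V \cup \{0\}$.
Set $q = n^2 + k$, so that $q \leq n^2 + n = |N|$.
There is one resource, and all costs and endowments equal $1$, so a coalition $S$ may spend a total of $|S|$ on the goods.
Every player values good $0$ at $1/|N|$.
Every quorum player values each good $j \in V$ at $1/(q-1)$.
A \emph{vertex} player $i \in V$ values good $j \in V$ at
\begin{equation}
\label{eq: valuations}
    v_j^i = \frac{1}{|N|} \cdot
    \begin{cases}
        2, & \text{if } j = i, \\
        0, & \text{if } j \text{ is adjacent to } i, \\
        1, & \text{otherwise.}
    \end{cases}
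\end{equation}
This game can be written down in polynomial time, and it is balanced by Lemma~\ref{lemma: balanced}.
Spending all $|N|$ units on good $0$ gives each player utility exactly $1$, so the all-ones vector $u^*$ is in $U(N)$.
We claim that
\begin{equation}
\label{eq: claim}
    S \text{ blocks } u^*
    \quad \Longleftrightarrow \quad
    |S| \geq q \text{ and } S \cap V \text{ is independent in } G.
\end{equation}

First, suppose $S$ blocks $u^*$.
If $i, i' \in V$ are adjacent, then $v_j^i + v_j^{i'} \leq 2/|N|$ for every $j \in J$.
Their utilities under any $x \in X(S)$ therefore add up to at most $2|S|/|N| \leq 2$, and cannot both exceed $1$.
Hence $S \cap V$ is independent.
Next, $S$ contains a quorum player, since a coalition within $V$ gives each of its members at most $2n/|N| \leq 1$.
That player values every good at no more than $1/(q-1)$ and obtains more than $1$, so $|S| \geq q$.

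Conversely, suppose $|S| \geq q$ and $I = S \cap V$ is independent.
Note that $|I| \geq q - n^2 = k \geq 1$.
Split the budget $|S|$ evenly among the goods in $I$.
Each quorum player obtains $|S|/(q-1) > 1$.
Each $i \in I$ values its own good at $2/|N|$ and the other goods in $I$ at $1/|N|$, so it obtains
\begin{equation}
\label{eq: gain}
    \frac{|S|}{|N|} \left(1 + \frac{1}{|I|}\right) > \frac{n^2}{n^2 + n} \left(1 + \frac{1}{n}\right) = 1.
\end{equation}
Thus $S$ blocks $u^*$, which proves \eqref{eq: claim}.

Since $|Q| = q - k$, some coalition satisfies the right-hand side of \eqref{eq: claim} if and only if $G$ has an independent set of size $k$.
Therefore, $u^* \in C(N)$ if and only if $G$ has no such set.
\end{proof}

The valuations above take at most four values, each a ratio of integers no larger than $|N|$.
The problem is thus co-NP-complete in the strong sense.
Moreover, the entries $2$ and $0$ in \eqref{eq: valuations} can be moved as close to $1$ as we like, at the cost of more quorum players.

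\begin{corollary}
\label{corollary: unanimous}
For every fixed integer $r \geq 1$, Theorem~\ref{theorem: co-np-complete} holds under the further restriction that $1 - 1/r \leq |N| \, v_j^i \leq 1 + 1/r$ for all $i \in N$ and $j \in J$.
\end{corollary}
\begin{proof}
Repeat the construction with $|Q| = rn^2$ and $q = rn^2 + k$, and replace the entries $2$ and $0$ in \eqref{eq: valuations} with $1 + 1/r$ and $1 - 1/r$.
The restriction holds for the quorum players as well, since $1 \leq |N|/(q-1) \leq 1 + 1/(rn)$.
The proof of \eqref{eq: claim} is unchanged, except that now $|I| \geq q - rn^2 = k$ and \eqref{eq: gain} reads
\begin{equation*}
    \frac{|S|}{|N|} \left(1 + \frac{1}{r|I|}\right) > \frac{rn^2}{rn^2 + n} \left(1 + \frac{1}{rn}\right) = 1. \qedhere
\end{equation*}
\end{proof}

\section{Conclusion}
\label{sec: conclusion}

We showed that the hardness of core membership in NTU LP games follows from two elementary constraints on a blocking coalition: it cannot contain a pair of rivals, and it must reach a quorum.
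Together, these constraints are the independent set problem.
By Corollary~\ref{corollary: unanimous}, even slight disagreement among the players is enough to impose them.

Like the original proof, ours concerns one designated utility allocation.
\citet{martinez2025linear} conjecture a stronger form of hardness that applies to every point in the core, and we do not address that conjecture here.
The explicit description \eqref{eq: claim} of all blocking coalitions may be a convenient starting point for studying it.

\begin{thebibliography}{14}

\bibitem[Amaldi and Kann(1995)]{amaldi1995complexity}
Edoardo Amaldi and Viggo Kann.
\newblock The complexity and approximability of finding maximum feasible subsystems of linear relations.
\newblock \emph{Theoret. Comput. Sci.}, 147:181--210, 1995.

\bibitem[Brill et~al.(2024)]{brill2024approval}
Markus Brill, Paul G\"olz, Dominik Peters, Ulrike Schmidt-Kraepelin, and Kai Wilker.
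\newblock Approval-based apportionment.
\newblock \emph{Math. Program.}, 203:77--105, 2024. arXiv:1911.08365.

\bibitem[Fain et~al.(2016)]{fain2016core}
Brandon Fain, Ashish Goel, and Kamesh Munagala.
\newblock The core of the participatory budgeting problem.
\newblock In \emph{Web and Internet Economics (WINE)}, pages 384--399. Springer, 2016.

\bibitem[Fang et~al.(2001)]{fang2001membership}
Qizhi Fang, Shanfeng Zhu, Maocheng Cai, and Xiaotie Deng.
\newblock Membership for core of {LP} games and other games.
\newblock In \emph{Computing and Combinatorics (COCOON)}, pages 247--256. Springer, 2001.

\bibitem[Feige(1998)]{feige1998threshold}
Uriel Feige.
\newblock A threshold of $\ln n$ for approximating set cover.
\newblock \emph{J. ACM}, 45(4):634--652, 1998.

\bibitem[Johnson and Preparata(1978)]{johnson1978densest}
David~S. Johnson and Franco~P. Preparata.
\newblock The densest hemisphere problem.
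\newblock \emph{Theoret. Comput. Sci.}, 6:93--107, 1978.

\bibitem[Karp(1972)]{karp1972reducibility}
Richard~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem[Khachiyan(1979)]{khachiyan1979polynomial}
Leonid~G. Khachiyan.
\newblock A polynomial algorithm in linear programming.
\newblock \emph{Dokl. Akad. Nauk SSSR}, 244:1093--1096, 1979.

\bibitem[Kroer and Peters(2025)]{kroer2025computing}
Christian Kroer and Dominik Peters.
\newblock Computing {L}indahl equilibrium for public goods with and without funding caps.
\newblock arXiv:2503.16414, 2025.

\bibitem[Mart\'inez~Mori and Toriello(2025)]{martinez2025linear}
J.~Carlos Mart\'inez~Mori and Alejandro Toriello.
\newblock Linear production games with non-transferable utilities.
\newblock arXiv:2506.05251, 2025.

\bibitem[Munagala et~al.(2022)]{munagala2022auditing}
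Kamesh Munagala, Yiheng Shen, and Kangning Wang.
\newblock Auditing for core stability in participatory budgeting.
\newblock arXiv:2209.14468, 2022.

\bibitem[Owen(1975)]{owen1975core}
Guillermo Owen.
\newblock On the core of linear production games.
\newblock \emph{Math. Programming}, 9(3):358--370, 1975.

\bibitem[Pyne and Verma(2026)]{pyne2026approximating}
Soumyajit Pyne and Paritosh Verma.
\newblock Approximating the core: Algorithms, hardness, and applications to pluralistic alignment.
\newblock arXiv:2612.10875, 2026.

\bibitem[Scarf(1967)]{scarf1967core}
Herbert~E. Scarf.
\newblock The core of an {$N$} person game.
\newblock \emph{Econometrica}, 35:50--69, 1967.

\end{thebibliography}

\end{document}
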